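\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
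\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\too}{\longrightarrow}

\title[Orbifolds, standard conjectures, and Galois groups]{Noncommutative orbifolds of abelian varieties, \\ standard conjectures, and \\ motivic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a finite group act on the derived category of a complex abelian variety by arbitrary Fourier--Mukai autoequivalences. The equivariant category is smooth and proper, but in general no commutative model for it is known. We show that each twisted sector of its motive, once tensored with its own dual, is a direct summand of a sum of motives of abelian varieties. From this and a crystalline Frobenius argument we deduce that all these categories satisfy the noncommutative standard conjectures $C_{NC}$ and $D_{NC}$ of Marcolli--Tabuada, and that their noncommutative Chow motives are Kimura-finite. Their numerical motives therefore form a Tannakian category, unconditionally. Finally, we prove that the homomorphism from its Galois group to the classical motivic Galois group has a central diagonalizable kernel, and we say exactly when a sector is of abelian type.
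\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Noncommutative motives}
Kontsevich's category $\NChow(\bbC)_F$ of noncommutative Chow motives, with coefficients in a subfield $F\subseteq\bbC$, assigns a motive $U(\cT)_F$ to each smooth and proper dg category $\cT$. Dividing by numerical equivalence leads to the semi-simple category $\NNum(\bbC)_F$; see \S\ref{sec:motives}. Marcolli and Tabuada \cite{MT} stated two conjectures about the periodic cyclic homology $HP(\cT)$.

\smallbreak
{\bf Conjecture $C_{NC}(\cT)$:} {\it The projectors onto the even and odd parts of $HP(\cT)$ are induced by endomorphisms of $U(\cT)_F$.}

{\bf Conjecture $D_{NC}(\cT)$:} {\it A class in $K_0(\cT)_F$ is numerically trivial if and only if its Chern character in $HP(\cT)$ vanishes.}
\smallbreak

Granting these for every $\cT$, together with their classical counterparts, they built a noncommutative motivic Galois group and a surjection from it onto the kernel of the Tate character of the classical group \cite[Thm.~1.7]{MT}. The kernel of that surjection measures the motives which do not come from varieties. The conjectures have since been verified for a number of categories, among them those of low-dimensional quotient stacks; see \cite{Tab18,TVdB}. These proofs first express $U(\cT)_F$ through motives of varieties and then invoke a known case of Grothendieck's conjectures.

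This article treats a natural class for which that first step is not available.

\begin{definition}\label{def:orbifold}
A {\em noncommutative abelian orbifold} is an equivariant category $\perf(X)^G$, where $X$ is a complex abelian variety and $G$ is a finite group acting on the dg category $\perf(X)$ of perfect complexes.
\end{definition}

The group need not act on $X$. It may, for instance, contain the Fourier transform; see Example~\ref{ex:Fourier}. These categories are algebraic counterparts of the asymmetric orbifolds of Narain--Sarmadi--Vafa \cite{NSV}. When $G$ acts on $X$ itself, their motives were computed by Tabuada--Van den Bergh \cite{TVdB}. Beckmann--Oberdieck \cite{BO2} studied symplectic actions in dimension two. Perry \cite[\S5]{Perry26} proved that many equivariant categories are of geometric origin when $G$ acts through the identity component of the group of autoequivalences, and he points out that the general case is not covered.

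Write $\Orb_F\subset\NChow(\bbC)_F$ for the full subcategory of direct summands of finite sums of motives of noncommutative abelian orbifolds. Taking only trivial groups $G$ defines the subcategory $\Ab_F$ of motives {\em of abelian type}. With $\cN$ the ideal of numerically trivial morphisms, we have a diagram of rigid tensor categories whose rows are fully-faithful:
$$
\xymatrix@C=2.5em@R=1.5em{
\Ab_F \ar[r]\ar[d] & \Orb_F \ar[r]\ar[d] & \NChow(\bbC)_F \ar[d]\\
\Ab_F/\cN \ar[r] & \Orb_F/\cN \ar[r] & \NNum(\bbC)_F\,.
}
$$

\subsection*{Motivating questions}
The left column is well understood, thanks to theorems of Lieberman, K\"unnemann, Kimura and Jannsen. We ask how much of this extends to the middle column.

\smallbreak
{\bf Question I:} {\it Does every noncommutative abelian orbifold satisfy $D_{NC}$?}

{\bf Question II:} {\it Does it satisfy $C_{NC}$? Is its Chow motive Kimura-finite?}

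{\bf Question III:} {\it Is $\Orb_F/\cN$ Tannakian after the usual change of signs?}

{\bf Question IV:} {\it How far is its Galois group from the classical one?}

\subsection*{Statement of results}
Throughout, $\cT=\perf(X)^G$ is a noncommutative abelian orbifold. The representation ring of $G$ splits $U(\cT)_\bbC$ into {\em sectors} $M_c$, indexed by the conjugacy classes $c$ of $G$; see \S\ref{sec:sectors}. We do not identify these sectors with motives of varieties. What we prove instead is the following.

\begin{theorem}\label{thm:double}
For every conjugacy class $c$, the motive $M_c\otimes M_c^\vee$ belongs to $\Ab_\bbC$.
\end{theorem}

The geometric input is Orlov's theorem \cite{Orlov} that conjugation by an autoequivalence of $\perf(X)$ becomes geometric on $X\times\widehat X$. The remaining work is to pass from $M_c\otimes M_c^\vee$ back to $M_c$. This first gives a positive answer to {\bf Question I}.

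\begin{theorem}\label{thm:D}
Conjecture $D_{NC}(\cT)$ holds for every $F\subseteq\bbC$. More generally, a morphism of $\Orb_F$ is numerically trivial if and only if it acts as zero on periodic cyclic homology.
\end{theorem}

The proof pairs a class of $\cT$ with the same class regarded in $\cT^\op$. A similar passage from complexes on $X$ to their external products on $X\times\widehat X$ is central in Markman's work on Weil classes \cite{Markman}. Here one must also compare the sectors of $c$ and $c^{-1}$, and we do so by reduction modulo a prime. Next we answer both parts of {\bf Question II}.

\begin{theorem}\label{thm:C}
For every $F\subseteq\bbC$, the motive $U(\cT)_F$ is Kimura-finite and conjecture $C_{NC}(\cT)$ holds.
\end{theorem}

This verifies for these categories the noncommutative Kimura--O'Sullivan conjecture, recalled in \cite[\S4]{MTsurvey}. Since it concerns Chow motives, it has consequences for Grothendieck groups.

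\begin{corollary}\label{cor:phantom}
If an admissible subcategory $\cP\subseteq\cT$ has zero Hochschild homology, then $U(\cP)_\bbQ=0$. In particular $K_0(\cP)$ is a torsion group.
\end{corollary}

Theorems~\ref{thm:D} and \ref{thm:C} supply the hypotheses that \cite{MT} had to assume, and so they settle {\bf Question III}.

\begin{theorem}\label{thm:Tannaka}
The category $\Orb_F/\cN$ is abelian semi-simple. Changing the signs of its symmetry turns it into a Tannakian category $\NNum^{\orb,\dagger}_F$, on which periodic cyclic homology is a fiber functor. For $F=\bbC$ it is neutral.
\end{theorem}

Let $\Num^{\ab,\dagger}_\bbC$ be the classical Tannakian category generated by the numerical motives of complex abelian varieties, with de Rham cohomology as fiber functor, and let $t$ be its Tate character. Our answer to {\bf Question IV} says that the noncommutative group differs from the classical one only by scalars.

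\begin{theorem}\label{thm:Galois}
There is an exact sequence of affine group schemes
$$
1\too Z\too \Gal(\NNum^{\orb,\dagger}_\bbC)\too \Ker\big(t:\Gal(\Num^{\ab,\dagger}_\bbC)\to\bbG_m\big)\too 1
$$
in which $Z$ is central and diagonalizable. The group $Z$ acts on each non-zero sector $M_c$ through a character $z_c$, and these characters, for all $X$, $G$ and $c$, generate the character group of $Z$.
\end{theorem}

In particular the two Galois groups have the same semi-simple Lie algebra. The characters $z_c$ obey an all-or-nothing law: a single algebraic class makes a whole sector commutative. For $E,E'\in\cT$ and $g\in G$, put
$$ L_g(E',E):=\sum_i(-1)^i\tr\big(g\mid\Ext^i_X(E',E)\big)\,.$$

\begin{theorem}\label{thm:dichotomy}
For a non-zero sector $M_c$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $M_c$ belongs to $\Ab_\bbC$;
\item[(ii)] for some abelian variety $Y$, there is a morphism $U(\perf(Y))_\bbC\to M_c$ which is non-zero on periodic cyclic homology;
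\item[(iii)] the character $z_c$ is trivial.
\end{itemize}
They hold as soon as $L_g(E',E)\neq0$ for some $g\in c$ and some $E,E'\in\cT$. If $G$ is an $\ell$-group and $L_1(E',E)$ is prime to $\ell$ for some $E,E'$, then $U(\cT)_\bbQ$ belongs to $\Ab_\bbQ$.
\end{theorem}

These results fall short of a full solution of the problems raised in \cite{MT}. They do not concern arbitrary smooth and proper dg categories. Within our class, we do not prove that $\cT$ is of geometric origin, and we do not decide whether $Z$ is trivial. Theorem~\ref{thm:dichotomy} only reduces the latter question to the existence of equivariant complexes.

Appendix~\ref{app:Kimura} lists the facts on Kimura-finite objects that we use.

\medbreak
\noindent\textbf{Conventions:} The base field is $\bbC$, except in the proof of Proposition~\ref{prop:Frobenius}. The letter $F$ denotes a subfield of $\bbC$, and $\one$ a tensor unit. References to \cite{MT} follow the numbering of its October 2011 arXiv version.

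\section{Differential graded categories with group actions}\label{sec:dg}
In this section we fix our language for equivariant categories; see \cite[\S3]{Perry21} and \cite[\S3]{BP} for the foundations. We consider dg categories up to Morita equivalence, as objects of the $\infty$-category of small idempotent complete $\bbC$-linear stable $\infty$-categories. An {\em action} of a finite group $G$ on $\cA$ is a functor from $BG$ to this $\infty$-category with value $\cA$. The {\em equivariant category} $\cA^G$ is its limit. Because $|G|$ is invertible, $\cA^G$ is also its colimit. We need the following standard properties.

\begin{itemize}
\item[(G1)] If $\cA$ is smooth and proper, then so is $\cA^G$ \cite[Prop.~3.15]{BP}.
\item[(G2)] If $G'$ acts on $\cB$, then $\cA^G\otimes\cB^{G'}\simeq(\cA\otimes\cB)^{G\times G'}$, since tensor products preserve colimits. Also $(\cA^G)^\op\simeq(\cA^\op)^G$.
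\item[(G3)] Finite-dimensional representations $V$ of $G$ act on $\cA^G$ by $a\mapsto V\otimes a$, compatibly with the first equivalence of (G2). Mapping complexes are given by $\Hom_{\cA^G}(a,V\otimes b)\simeq(V\otimes\Hom_\cA(a,b))^G\simeq\Hom_{\cA^G}(V^\vee\otimes a,b)$.
\item[(G4)] For a subgroup $K\subseteq G$, the restriction and induction functors between $\cA^G$ and $\cA^K$ satisfy $\Ind\circ\Res\simeq\bbC[G/K]\otimes-$.
\end{itemize}
Write $a^\op$ for an object $a\in\cA^G$ regarded in $(\cA^\op)^G$. Tensors in an opposite category are cotensors in the original one, so
\begin{equation}\label{eq:op}
V\otimes a^\op\simeq(V^\vee\otimes a)^\op\,.
\end{equation}
Since $\perf(X)\otimes\perf(X')\simeq\perf(X\times X')$ and $\perf(X)^\op\simeq\perf(X)$, property (G2) shows that noncommutative abelian orbifolds are stable under tensor products and opposites.

\begin{example}\label{ex:Fourier}
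Let $X$ be principally polarized, of dimension $2m>0$, with $\End(X)=\bbZ$. Mukai's Fourier functor $\Phi$ satisfies $\Phi^2\simeq(-1)^\ast[-2m]$ \cite{Mukai}, so $g:=\Phi[m]$ has order four. The obstruction to promoting $g$ to an action lies in $H^3(\bbZ/4,\bbC^\times)$ \cite{BO1}, and this group dies under inflation to $\bbZ/16$. Hence $\bbZ/16$ acts on $\perf(X)$, with a generator acting by $g$.

No derived equivalence makes this action geometric. Indeed, $g$ acts on the identity component $X\times\widehat X\simeq X\times X$ of the group of autoequivalences by a rotation of order four. The abelian subvarieties of dimension $2m$ correspond to lines in $\bbQ^2$, and so none of them is preserved. By contrast, a composite of automorphisms, twists and shifts on a partner $X'$ preserves $\mathrm{Pic}^0(X')$.
\end{example}

\section{Noncommutative pure motives}\label{sec:motives}
In this section we recall what we need from \cite{MT} and from the classical theory of motives.

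\subsection{Chow and numerical motives}
The category $\NChow(\bbC)_F$ is $F$-linear, idempotent complete and rigid symmetric monoidal, with $\End(\one)=F$ and
$$\Hom(U(\cA)_F,U(\cB)_F)=K_0(\cA^\op\otimes\cB)_F\,.$$
The dual of $U(\cA)_F$ is $U(\cA^\op)_F$, the evaluation being induced by $(a^\op,b)\mapsto\Hom_\cA(a,b)$. A morphism $f$ lies in $\cN$ when $\tr(f'f)=0$ for all $f'$ in the opposite direction. The ideal $\cN$ is a $\otimes$-ideal, and it contains every proper $\otimes$-ideal. Expanding along a $\bbQ$-basis of $F$ shows that, between motives defined over $\bbQ$,
\begin{equation}\label{eq:scalars}
\cN_F=\cN_\bbQ\otimes_\bbQ F\,.
\end{equation}
The idempotent completion $\NNum(\bbC)_F$ of the quotient by $\cN$ is abelian semi-simple \cite[\S4]{MT}.

By \cite[Thm.~7.2]{MT}, periodic cyclic homology is an $F$-linear symmetric monoidal functor
$$HP:\NChow(\bbC)_F\too\mathrm{sVect}(\bbC)$$
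to finite-dimensional super vector spaces. Thus $\Ker(HP)\subseteq\cN$. On $\Hom(\one,U(\cA)_F)=K_0(\cA)_F$, the functor $HP$ is the Chern character $\ch$.

\subsection{Motives of abelian type}
\begin{proposition}\label{prop:ab}
The following statements hold.
\begin{itemize}
\item[(i)] Every object of $\Ab_F$ is Kimura-finite.
\item[(ii)] On $\Ab_F$ one has $\Ker(HP)=\cN$.
\item[(iii)] After the change of signs, $\Ab_\bbC/\cN$ is neutral Tannakian with fiber functor $HP$. Its Galois group is
$$H:=\Ker\big(t:\Gal(\Num^{\ab,\dagger}_\bbC)\to\bbG_m\big)\,.$$
In particular, for $A\in\Ab_\bbC$, every vector of $HP(A)$ fixed by $H(\bbC)$ is the realization of a morphism $\one\to A$.
\end{itemize}
\end{proposition}
\begin{proof}
Chow motives modulo Tate twist embed in $\NChow(\bbC)_F$ by a symmetric monoidal functor which sends a variety $Y$ to $U(\perf(Y))_F$ \cite{Tab13}. The same is true numerically, and $HP$ corresponds to de Rham cohomology \cite[\S4, \S8]{MT}.

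Item (i) then follows from the Kimura-finiteness of the Chow motives of abelian varieties \cite{Kunnemann,Kimura}. Homological and numerical equivalence agree on complex abelian varieties \cite{Lieberman}. Applying this, and \cite[Thm.~1.5]{MT}, to products $Y\times Y'$ gives (ii).

By \cite{Jannsen} and the results just quoted, $\Num^{\ab,\dagger}_\bbC$ is a neutral Tate triple. The idempotent completion of its quotient by Tate twists is $\Ab_\bbC/\cN$ with modified signs; here we use that idempotents lift modulo $\cN$, by (i) and Appendix~\ref{app:Kimura}. The Galois group of such a quotient is $\Ker(t)$ by \cite[Prop.~11.1]{MT}. The last assertion is Tannaka duality, since $H$ is reduced and its $\bbC$-points are dense.
\end{proof}

\section{Twisted sectors}\label{sec:sectors}
In this section $\cA$ is any smooth and proper dg category with an action of a finite group $G$ of order $n$. The decomposition below goes back, for the $K$-theory of quotient stacks, to Vistoli \cite{Vistoli}; its motivic form appears in \cite{TVdB}.

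By (G3), the representation ring $R(G)$ acts on $U(\cA^G)_F$. Characters identify $R(G)_\bbC$ with the algebra of class functions. The indicator function of the conjugacy class $c$ of an element $g$ is the idempotent
\begin{equation}\label{eq:ec}
e_c=\frac{|c|}{n}\sum_{V\text{ irreducible}}\overline{\chi_V(g)}\,[V]\ \in\ R(G)\otimes\bbQ(\zeta_n)\,.
\end{equation}
Both complex conjugation of the coefficients and the linear involution $[V]\mapsto[V^\vee]$ send $e_c$ to $e_{c^{-1}}$.

\begin{definition}
The {\em sector} of $c$ is the motive $M_c(\cA):=e_c\,U(\cA^G)_\bbC$.
\end{definition}

Thus $U(\cA^G)_\bbC=\bigoplus_cM_c(\cA)$, and a class function acts on $M_c(\cA)$ by its value on $c$.

\begin{lemma}\label{lem:dual}
The dual of $M_c(\cA)$ is $M_c(\cA^\op)$.
\end{lemma}
\begin{proof}
By \eqref{eq:op} and (G3), the evaluation pairing takes the same value on $(V\otimes a^\op,b)$ and on $(a^\op,V\otimes b)$, functorially in $a$ and $b$. So the transpose of the action of $[V]$ on $U(\cA^G)_\bbC$ is the action of $[V]$ on $U((\cA^\op)^G)_\bbC$. By linearity the transpose of $e_c$ is $e_c$.
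\end{proof}

\begin{proposition}\label{prop:diagonal}
The motive $M_c(\cA)\otimes M_c(\cA)^\vee$ is a direct summand of $U((\cA\otimes\cA^\op)^G)_\bbC$, where $G$ acts diagonally.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dual} and (G2), this motive is the sector of the class $c\times c$ for the action of $G\times G$ on $\cA\otimes\cA^\op$. Let $\Delta\subseteq G\times G$ be the diagonal subgroup. By (G4), the composite
$$U((\cA\otimes\cA^\op)^{G\times G})_\bbC\stackrel{\Res}{\too}U((\cA\otimes\cA^\op)^{\Delta})_\bbC\stackrel{\Ind}{\too}U((\cA\otimes\cA^\op)^{G\times G})_\bbC$$
is the action of the permutation character of $(G\times G)/\Delta$. The value of this character at $(g,g)$ is the order of the centralizer of $g$. Hence the composite is a non-zero scalar on the sector of $c\times c$, which is therefore a retract of the middle term.
\end{proof}

\section{Orbifolds of abelian varieties}\label{sec:double}
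In this section we prove Theorem~\ref{thm:double}. We use two known results. For the first, recall that $\perf(X)\otimes\perf(X)^\op\simeq\perf(X\times X)$ is the category of dg endofunctors of $\perf(X)$.

\begin{theorem}[{Orlov \cite[\S2]{Orlov}; see also \cite[Prop.~9.39]{Huybrechts}}]\label{thm:Orlov}
Let $X$ be an abelian variety and $S:=X\times\widehat X$. There is an equivalence $\perf(S)\simeq\perf(X\times X)$ under which conjugation by any autoequivalence $\Phi$ of $\perf(X)$ takes the form $E\mapsto f_{\Phi\ast}(E)\otimes N_\Phi$. Here $f_\Phi$ is an automorphism of the abelian variety $S$ and $N_\Phi$ is a line bundle.
\end{theorem}

\begin{theorem}[{Tabuada--Van den Bergh \cite[Cor.~1.29]{TVdB}}]\label{thm:TVdB}
Let $G$ act on a smooth projective complex variety $S$, and let $\cF$ be a $G$-equivariant sheaf of Azumaya algebras. Then $U(\perf([S/G];\cF))_\bbC$ is a direct summand of $\bigoplus_\sigma U(\perf(Y_\sigma))_\bbC$. Here $\sigma$ runs over the cyclic subgroups of $G$, and $Y_\sigma$ is a finite \'etale cover of the fixed locus $S^\sigma$.
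\end{theorem}

The next lemma connects the two.

\begin{lemma}\label{lem:Azumaya}
Let $S$ be a smooth projective variety. Suppose that $G$ acts on $\perf(S)$, and that each $g$ acts by a functor of the form $\rho_g(E)=f_{g\ast}(E)\otimes N_g$, with $f_g$ an automorphism and $N_g$ a line bundle. Then $g\mapsto f_g$ is an action of $G$ on $S$, and $\perf(S)^G\simeq\perf([S/G];\cF)$ for some $G$-equivariant sheaf of Azumaya algebras $\cF$.
\end{lemma}
\begin{proof}
Evaluating on skyscraper sheaves gives $f_gf_h=f_{gh}$. The kernel of $\rho_g$ is a line bundle on the graph of $f_g$, and so it has no negative self-extensions. The coherent action therefore amounts to isomorphisms $f_{g\ast}N_h\otimes N_g\simeq N_{gh}$ satisfying the cocycle condition.

These make the vector bundle $P:=\bigoplus_hN_h$ an equivariant object, with structure maps $f_{g\ast}P\otimes N_g\simeq P$. The line bundles $N_g$ cancel in $\cF:=\mathcal{E}nd(P)$, which is thus equivariant for the action $g\mapsto f_g$. They cancel likewise in $\mathcal{H}om(P,E)$: we have isomorphisms of $\cF$-modules
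$$\mathcal{H}om(P,\rho_gE)\simeq\mathcal{H}om(\rho_gP,\rho_gE)\simeq f_{g\ast}\mathcal{H}om(P,E)\,,$$
compatible with products in $G$. So the Morita equivalence $\mathcal{H}om(P,-):\perf(S)\to\perf(S;\cF)$ carries $\rho$ to the geometric action. Passing to equivariant categories proves the lemma.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:double}}
Put $\cA=\perf(X)$. The diagonal action of $G$ on $\cA\otimes\cA^\op$ is the action by conjugation on endofunctors. By Theorem~\ref{thm:Orlov} and Lemma~\ref{lem:Azumaya},
$$(\cA\otimes\cA^\op)^G\simeq\perf([S/G];\cF)\,,$$
where $G$ acts on $S=X\times\widehat X$ by group automorphisms. Each fixed locus $S^\sigma$ is a closed subgroup of $S$, hence a disjoint union of copies of an abelian variety. By the Serre--Lang theorem \cite[\S18]{Mumford}, each finite \'etale cover of $S^\sigma$ is again a disjoint union of abelian varieties. Theorem~\ref{thm:TVdB} now shows that $U((\cA\otimes\cA^\op)^G)_\bbC$ belongs to $\Ab_\bbC$. By Proposition~\ref{prop:diagonal}, so does $M_c\otimes M_c^\vee$.\qed

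\section{Periodic cyclic homology}\label{sec:HP}
In this section $\cB$ is an arbitrary smooth and proper dg category. We show that linear relations between Chern characters survive two operations: passage to $\cB^\op$, and cyclotomic Galois conjugation of the coefficients.

\begin{lemma}\label{lem:reverse}
Let $E_1,\dots,E_r\in\cB$ and $\lambda_1,\dots,\lambda_r\in\bbC$. Then $\sum_i\lambda_i\ch(E_i)=0$ in $HP_0(\cB)$ if and only if $\sum_i\lambda_i\ch(E_i^\op)=0$ in $HP_0(\cB^\op)$.
\end{lemma}
\begin{proof}
Reversing the order of the tensor factors identifies the cyclic bar constructions of $\cB$ and $\cB^\op$, up to inversion on the circle; see \cite[\S5.2]{Loday}. This gives an isomorphism $HP_0(\cB)\simeq HP_0(\cB^\op)$ which is natural in $\cB$. The class $\ch(E_i)$ is the image of $1\in HP_0(\bbC)$ under the functor $\perf(\bbC)\to\cB$ defined by $E_i$. By naturality it corresponds to $\ch(E_i^\op)$, up to a non-zero scalar independent of $i$.
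\end{proof}

For the second operation we adapt the familiar fact that crystalline cycle classes are fixed by the normalized Frobenius. Let $\kappa$ be a finite field of odd characteristic $p$, with ring of Witt vectors $W$ and Witt vector Frobenius $\sigma$. We use the following facts.

\begin{itemize}
\item[(F1)] One has $TC^-_\ast(\kappa)=W[s,u]/(su-p)$ and $TP_\ast(\kappa)=W[u^{\pm1}]$. For a smooth and proper dg category $\cC$ over $\kappa$ there are natural maps
$$\mathrm{can},\ \varphi:TC^-_0(\cC)\too TP_0(\cC)\,,$$
respectively $W$-linear and $\sigma$-semilinear. For $\cC=\perf(\kappa)$ they are ring homomorphisms. Moreover $TP(\cC)=TC^-(\cC)[u^{-1}]$, so $\mathrm{can}$ is an isomorphism after inverting $p$. See \cite{NS} and \cite[\S6]{BMS}.
\item[(F2)] For a smooth and proper dg category $\cC_W$ over $W$, with reduction $\cC_\kappa$, there is a natural isomorphism of $W$-modules $TP_0(\cC_\kappa)\simeq HP_0(\cC_W/W)$. This is the theorem of Petrov--Vologodsky \cite[Thm.~1]{PV}. The $p$-adic completions in their statement are unnecessary here, as the homotopy groups of both sides are finitely generated over $W$; for $TP$ see \cite{BM}.
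\end{itemize}

\begin{proposition}\label{prop:Frobenius}
Let $E_1,\dots,E_r\in\cB$, let $\lambda_1,\dots,\lambda_r\in\bbQ(\zeta_n)\subset\bbC$, and let $\tau$ be an automorphism of $\bbQ(\zeta_n)$. If $\sum_i\lambda_i\ch(E_i)=0$ in $HP_0(\cB)$, then $\sum_i\tau(\lambda_i)\ch(E_i)=0$.
\end{proposition}
\begin{proof}
By \cite{Toen}, the category $\cB$ and the objects $E_i$ descend to a smooth and proper dg category $\cB_R$ over a finitely generated subring $R\subset\bbC$. Enlarging $R$, we may assume that it contains $\zeta_n$ and is smooth over $\bbZ$. Let $K$ be its fraction field.

Write $\tau(\zeta_n)=\zeta_n^a$. By Dirichlet's theorem there is an odd prime $p\equiv a\pmod n$, not dividing $n$, which lies in the image of $\mathrm{Spec}(R)$. Choose a closed point above $p$, with residue field $\kappa$, and \'etale coordinates near it. Since $W$ is uncountable, the values of the coordinates lift to elements of $W$ that are algebraically independent over $\bbQ$. Hensel's lemma then gives a homomorphism $R\to W$. It is injective, because its image has the same transcendence degree as the domain $R$. In the resulting embedding $K\subset W[1/p]$, the Frobenius $\sigma$ sends $\zeta_n$ to $\zeta_n^p$. So it restricts to $\tau$ on $\bbQ(\zeta_n)$.

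The Hochschild complex of a smooth and proper category is perfect. Hence its periodic cyclic homology commutes with flat base change, and
$$HP_0(\cB)=HP_0(\cB_K/K)\otimes_K\bbC\,,\qquad HP_0(\cB_W/W)[1/p]=HP_0(\cB_K/K)\otimes_KW[1/p]\,.$$
A $K$-linear relation between the $\ch(E_i)$ therefore holds in the first group if and only if it holds in the second.

Let $x_i\in TC_0^-(\cB_\kappa)$ and $y_i\in TP_0(\cB_\kappa)$ be the images of $1$ under the functor $\perf(\kappa)\to\cB_\kappa$ defined by $E_i$. Naturality gives $\mathrm{can}(x_i)=\varphi(x_i)=y_i$. It also shows that (F2) sends $y_i$ to $\ch(E_i)$, up to a unit of $W$ independent of $i$. The hypothesis thus reads $\sum_i\lambda_iy_i=0$ in $TP_0(\cB_\kappa)[1/p]$. As $\mathrm{can}$ is linear and is invertible after inverting $p$, we get $\sum_i\lambda_ix_i=0$ in $TC^-_0(\cB_\kappa)[1/p]$. Applying $\varphi$ yields $\sum_i\tau(\lambda_i)y_i=0$, which is the desired relation.
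\end{proof}

\section{Noncommutative standard conjecture $D_{NC}$}\label{sec:D}
In this section we prove Theorem~\ref{thm:D}. Let $\cT=\perf(X)^G$. For $v\in K_0(\cT)_\bbC$, write $v^\op\in K_0(\cT^\op)_\bbC$ for its image under the linear extension of $[E]\mapsto[E^\op]$.

\begin{lemma}\label{lem:both}
Let $v\in K_0(\cT)_\bbQ$. If $\ch(e_cv)\neq0$, then $\ch(e_cv^\op)\neq0$.
\end{lemma}
\begin{proof}
By \eqref{eq:ec}, the element $e_cv$ is a linear combination of classes of objects with coefficients in $\bbQ(\zeta_n)$. Since $v$ is rational, conjugating these coefficients gives $e_{c^{-1}}v$. Proposition~\ref{prop:Frobenius}, with $\tau$ equal to complex conjugation, therefore shows that $\ch(e_{c^{-1}}v)\neq0$. By \eqref{eq:op} we have $(e_{c^{-1}}v)^\op=e_cv^\op$. Now apply Lemma~\ref{lem:reverse}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:D}}
Suppose first that $F=\bbQ$, and let $v\in K_0(\cT)_\bbQ$ have non-zero Chern character. Choose $c$ with $\ch(e_cv)\neq0$. By Lemmas~\ref{lem:dual} and \ref{lem:both}, the morphisms
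$$e_cv:\one\too M_c\,,\qquad e_cv^\op:\one\too M_c^\vee$$
are both non-zero under $HP$. So is their tensor product $\one\to M_c\otimes M_c^\vee$. By Theorem~\ref{thm:double} this tensor product is a morphism of $\Ab_\bbC$, and by Proposition~\ref{prop:ab}(ii) it does not lie in $\cN$. As $\cN$ is a $\otimes$-ideal, $v$ does not lie in $\cN$ either. The opposite inclusion $\Ker(HP)\subseteq\cN$ always holds, so $D_{NC}(\cT)$ is true over $\bbQ$.

For general $F$, equation \eqref{eq:scalars} shows that a numerically trivial class is an $F$-linear combination of numerically trivial rational classes. Its Chern character therefore vanishes.

Finally, by duality a morphism $U(\cT)_F\to U(\cT')_F$ is a class on $\cT^\op\otimes\cT'$, which is again a noncommutative abelian orbifold. This correspondence respects both $\cN$ and $\Ker(HP)$. The second assertion follows, first for such morphisms and then for sums and direct summands.\qed

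\section{Noncommutative standard conjecture $C_{NC}$}\label{sec:C}
In this section we prove Theorem~\ref{thm:C} and Corollary~\ref{cor:phantom}. The two preliminary results apply to any noncommutative Chow motive with the following property.

\begin{definition}
A motive $M\in\NChow(\bbC)_\bbC$ is {\em projectively abelian} if $M\otimes M^\vee$ belongs to $\Ab_\bbC$.
\end{definition}

This property passes to tensor products and direct summands. In particular it passes to exterior and symmetric powers.

\begin{lemma}\label{lem:nil}
Let $M$ be projectively abelian. Every $f\in\End(M)$ with $HP(f)=0$ is nilpotent. In particular, $HP(M)=0$ implies $M=0$.
\end{lemma}
\begin{proof}
The endomorphism $f\otimes\id$ of the Kimura-finite motive $M\otimes M^\vee$ is numerically trivial. By (K2) of Appendix~\ref{app:Kimura}, $f^N\otimes\id=0$ for some $N$. Composing with the coevaluation $\one\to M\otimes M^\vee$ gives the morphism corresponding to $f^N$ under duality. Hence $f^N=0$. For the last claim take $f=\id$.
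\end{proof}

\begin{proposition}\label{prop:projective}
Every projectively abelian motive $M$ is Kimura-finite.
\end{proposition}
\begin{proof}
Put $V:=HP(M)$, and let $\epsilon\in\End(V)$ be the operator which is $+1$ on the even part and $-1$ on the odd part. We first show that $\epsilon$ is induced by an endomorphism of $M$.

The group $H(\bbC)$ of Proposition~\ref{prop:ab}(iii) acts on $HP(M\otimes M^\vee)=\End(V)$. The composition law of $M\otimes M^\vee$ and the trace map $M\otimes M^\vee\to\one$ are morphisms of $\Ab_\bbC$. Their realizations are the product of $\End(V)$ and the supertrace. So each $h\in H(\bbC)$ is an algebra automorphism of $\End(V)$ which preserves the supertrace. Being inner, it preserves the ordinary trace as well. Since $\str(\epsilon a)=\tr(a)$ for all $a\in\End(V)$, we obtain
$$\str(h(\epsilon)h(a))=\str(\epsilon a)=\tr(a)=\tr(h(a))=\str(\epsilon\,h(a))\,.$$
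The form $(a,b)\mapsto\str(ab)$ is non-degenerate, and so $h(\epsilon)=\epsilon$. By Proposition~\ref{prop:ab}(iii), $\epsilon$ is the realization of an element of $\Hom(\one,M\otimes M^\vee)=\End(M)$.

Thus $(1+\epsilon)/2=HP(q)$ for some $q\in\End(M)$. By Lemma~\ref{lem:nil}, $q^2-q$ is nilpotent. By (K3) we may assume that $q$ is idempotent. This gives $M=M^+\oplus M^-$ with $HP(M^+)$ purely even and $HP(M^-)$ purely odd. For $N>\dim V$, the projectively abelian motives $\Lambda^NM^+$ and $\Sym^NM^-$ have zero realization. They vanish by Lemma~\ref{lem:nil}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:C}}
It suffices to treat $F=\bbQ$, since both assertions are preserved by extension of coefficients. Write $B:=\End(U(\cT)_\bbQ)$, so that $\End(U(\cT)_\bbC)=B\otimes\bbC$.

By Theorem~\ref{thm:double} and Proposition~\ref{prop:projective}, each sector is Kimura-finite, and hence so is $U(\cT)_\bbC$. Choose an idempotent $q\in B\otimes\bbC$ such that a large exterior power kills the image of $q$ and a large symmetric power kills the image of $1-q$. A super vector space killed by an exterior power is purely even, and one killed by a symmetric power is purely odd. Therefore $HP(q)$ is the even projector $\pi^+$.

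Let $\gamma$ be a field automorphism of $\bbC$, acting on $B\otimes\bbC$ through the second factor. The idempotents defining exterior and symmetric powers have rational coefficients. So $\gamma(q)$ has the same vanishing properties as $q$, and $HP(\gamma(q))=\pi^+$. It follows that $q-\gamma(q)\in\cN$. By \eqref{eq:scalars}, the image of $q$ in $(B/\cN)\otimes\bbC$ is fixed by all $\gamma$, and so it lies in $B/\cN$. Let $q_0\in B$ represent it. Then $q-q_0$ is numerically trivial, and Theorem~\ref{thm:D} gives $HP(q_0)=\pi^+$. This proves $C_{NC}(\cT)$.

By (K2), applied to $U(\cT)_\bbC$, the element $q_0^2-q_0$ is nilpotent. By (K3) we may assume that $q_0\in B$ is idempotent. Let $U(\cT)_\bbQ=U^+\oplus U^-$ be the corresponding decomposition. For large $N$, the motives $\Lambda^NU^+$ and $\Sym^NU^-$ have zero realization. With complex coefficients they are Kimura-finite by (K1), and hence zero by (K2). Extension of coefficients is faithful, so they are zero over $\bbQ$.\qed

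\subsection*{Proof of Corollary~\ref{cor:phantom}}
The motive $U(\cP)_\bbQ$ is a direct summand of $U(\cT)_\bbQ$, and so it is Kimura-finite. The vanishing of Hochschild homology implies $HP(\cP)=0$. By (K2) the identity of $U(\cP)_\bbQ$ is nilpotent, so $U(\cP)_\bbQ=0$. In particular $K_0(\cP)_\bbQ=\Hom(\one,U(\cP)_\bbQ)=0$.\qed

\section{Tannakian structure and motivic Galois groups}\label{sec:Galois}
In this section we prove Theorems~\ref{thm:Tannaka} and \ref{thm:Galois}.

\subsection*{Proof of Theorem~\ref{thm:Tannaka}}
By Theorem~\ref{thm:C}, all objects of $\Orb_F$ are Kimura-finite. So idempotents lift modulo $\cN$, by (K2) and (K3). Hence $\Orb_F/\cN$ is a full subcategory of $\NNum(\bbC)_F$ closed under finite sums and direct summands. It is therefore abelian semi-simple.

By Theorem~\ref{thm:D}, $HP$ descends to a faithful functor on $\Orb_F/\cN$, and this functor is exact by semi-simplicity. By Theorem~\ref{thm:C}, each object $M$ splits as $M^+\oplus M^-$ according to the parity of $HP(M)$. Faithfulness shows that this $\bbZ/2$-grading is functorial and compatible with tensor products.

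Following Jannsen \cite{Jannsen}, multiply the symmetry $M\otimes M'\to M'\otimes M$ by $-1$ on $M^-\otimes M'^-$ and leave it unchanged on the other three summands. For the new symmetry, the underlying vector space of $HP$ is an exact faithful symmetric monoidal functor to $\mathrm{Vect}(\bbC)$. This is the required fiber functor.\qed

\subsection*{Proof of Theorem~\ref{thm:Galois}}
Put $\Gamma:=\Gal(\NNum^{\orb,\dagger}_\bbC)$. The subcategory $\Ab_\bbC/\cN$ of $\Orb_\bbC/\cN$ is full and closed under subobjects. By \cite[Prop.~2.21]{DM} and Proposition~\ref{prop:ab}(iii), restriction to it is a faithfully flat homomorphism $\Gamma\to H$. Let $Z$ be its kernel.

Let $M_c$ be a non-zero sector and $V:=HP(M_c)$. By Theorem~\ref{thm:double}, the conjugation action of $\Gamma$ on $\End(V)$ factors through $H$. So for every commutative $\bbC$-algebra $R$, an element of $Z(R)$ commutes with all of $\End(V)\otimes R$, and it acts on $V\otimes R$ by a scalar. This defines the character $z_c:Z\to\bbG_m$.

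Every object of $\Orb_\bbC/\cN$ is a direct summand of a finite sum of sectors. Hence $\Gamma$ acts faithfully on the collection of the spaces $HP(M_c)$. Since $Z$ acts on each of them by scalars, it is central in $\Gamma$. Moreover, the characters $z_c$ embed $Z$ as a closed subgroup of a product of copies of $\bbG_m$. So $Z$ is diagonalizable, and the $z_c$ generate its character group.\qed

\section{Sectors of abelian type}\label{sec:dichotomy}
In this section we prove Theorem~\ref{thm:dichotomy}. We begin by expressing the numbers $L_g$ as intersection numbers.

\begin{lemma}\label{lem:Lefschetz}
Let $E,E'\in\cT$ and $g\in c$. The composite
$$\one\stackrel{[E]}{\too}U(\cT)_\bbC\stackrel{e_c}{\too}U(\cT)_\bbC\xrightarrow{\ \Hom_\cT(E',-)\ }\one$$
equals $\frac{|c|}{|G|}L_g(E',E)$.
\end{lemma}
\begin{proof}
Replace $e_c$ by the class of a representation $V$. By (G3) the composite becomes
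$$\sum_i(-1)^i\dim\big(V\otimes\Ext^i_X(E',E)\big)^G=\frac1{|G|}\sum_{h\in G}\chi_V(h)L_h(E',E)\,.$$
Both sides are linear in the class function $\chi_V$. Substituting the indicator function of $c$ gives the formula.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:dichotomy}}
Assume (i). Then $M_c$ is a non-zero direct summand of a finite sum of motives $U(\perf(Y))_\bbC$. We have $HP(M_c)\neq0$ by Lemma~\ref{lem:nil}, so some component of the projection onto $M_c$ has non-zero realization. This is (ii).

Assume (ii). The group $Z$ acts trivially on the image of the given morphism, which is a non-zero subspace of $HP(M_c)$. Since $Z$ acts on $HP(M_c)$ through $z_c$, we get (iii).

Assume (iii). Then $HP(M_c)$ is a representation of $H$, and so $M_c$ is numerically isomorphic to some $A\in\Ab_\bbC$. Lift this isomorphism and its inverse to morphisms $M_c\to A\to M_c$. Their composite differs from the identity by a nilpotent element, by (K2), and so it is invertible. Hence $M_c$ is a direct summand of $A$, which is (i).

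If $L_g(E',E)\neq0$, then Lemma~\ref{lem:Lefschetz} shows that $\one$ is a direct summand of $M_c$. So (ii) holds with $Y$ a point.

Finally, let $G$ be an $\ell$-group of order $n>1$, the case $n=1$ being clear. The eigenvalues of each $g\in G$ are $n$-th roots of unity. So $L_g(E',E)\equiv L_1(E',E)$ modulo the prime ideal $(1-\zeta_n)$ of $\bbZ[\zeta_n]$, which lies above $\ell$. If $L_1(E',E)$ is prime to $\ell$, then all the $L_g(E',E)$ are non-zero, and $U(\cT)_\bbC$ belongs to $\Ab_\bbC$. Let $I\subseteq\End(U(\cT)_\bbQ)$ be the subspace of endomorphisms which factor through an object of $\Ab_\bbQ$. We have just shown that the identity lies in $I\otimes\bbC$. Being rational, it lies in $I$. So $U(\cT)_\bbQ$ is a direct summand of an object of $\Ab_\bbQ$.\qed

\appendix

\section{Kimura-finiteness}\label{app:Kimura}
In this appendix $\cC$ is an idempotent complete rigid symmetric monoidal $F$-linear category with $\End(\one)=F$. An object $M$ is {\em Kimura-finite} if $M\simeq M^+\oplus M^-$ with $\Lambda^NM^+=0$ and $\Sym^NM^-=0$ for some $N$. The first two statements below are due to Kimura \cite{Kimura} and O'Sullivan; see \cite[\S9.1]{AK} for this generality.

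\begin{itemize}
\item[(K1)] Kimura-finite objects are stable under finite sums, tensor products, duals and direct summands, and under $F$-linear symmetric monoidal functors.
\item[(K2)] Every numerically trivial endomorphism of a Kimura-finite object is nilpotent.
\item[(K3)] If $q$ is an element of an $F$-algebra and $q^2-q$ is nilpotent, then $F[q]$ contains an idempotent congruent to $q$ modulo $q^2-q$.
\end{itemize}
Statement (K3) is the Chinese remainder theorem for $F[x]/(x^N(x-1)^N)$.

\end{document}
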